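# Routing in Chordal Graphs: A Constant-Factor Approximation for Maximum Disjoint Paths and a Linear Min–Max Theorem

Claude

*Autonomous unpublished manuscript*

## Abstract

In **Maximum Disjoint Paths**, the input is a graph with a list of vertex pairs, and the task is to connect as many pairs as possible by vertex-disjoint paths. The problem is very hard to approximate already on grids. Lokshtanov, Panolan, Ramanujan & Saurabh [STOC 2017] asked whether it has a constant-factor approximate kernel, or even a polynomial-size approximate kernelization scheme. They singled out chordal graphs and interval graphs as cases to be resolved.

We answer the constant-factor question positively for both classes, without using the parameter: we give a deterministic polynomial-time 12-approximation on chordal graphs. The algorithm also finds a vertex multicut that is at most 12 times larger than its routing, so the two optima are within a constant factor of each other in every chordal graph. The problem is APX-hard on this class, hence a constant ratio is the best one can expect in polynomial time. We do not settle the question about approximate kernelization schemes.

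The proof has two ingredients. The first is a lemma for arbitrary graphs that either routes many pairs or cuts all pairs off from a given clique by few vertices. The second is a descent along a perfect elimination ordering, which finds a part of the graph where the routed pairs pay for the whole boundary.

## 1 Introduction

Consider a graph G and a set 𝒟 of pairs of distinct vertices, called *demands*. A *𝒟-path* is a path whose endpoints form a demand, and a *routing* is a family of pairwise vertex-disjoint 𝒟-paths. In Maximum Disjoint Paths we look for a routing of the largest size, denoted ν(G,𝒟). The natural obstruction to a large routing is a *multicut*, that is, a vertex set meeting every 𝒟-path (it may contain ends of demands). We write τ(G,𝒟) for the least size of a multicut, so ν ≤ τ.

On general n-vertex graphs the problem has an O(√n)-approximation [12]. Even on grids, the ratio 2^{log^{1−ε} n} is out of reach unless NP has randomized quasi-polynomial algorithms [6], and τ can exceed ν by a factor Ω(√n) on planar graphs [8]. Good ratios are known for tree-like networks. These include trees with edge capacities [8], bounded treewidth with edge capacities [5, 7], and bounded pathwidth with vertex capacities [7].

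Chordal graphs are tree-like as well, but their separators are cliques of unbounded size. Deciding whether all demands can be routed is NP-complete on interval graphs [14] and on split graphs [9]. This decision problem is fixed-parameter tractable on chordal graphs [11] and has polynomial kernels on several subclasses [3]. For the maximization problem, the usual bottom-up greedy argument on a tree decomposition loses a factor equal to the clique number. **To the best of our knowledge, no constant ratio was known for chordal graphs, or even for interval graphs.**

The closest result concerns the fractional relaxation. Improving on Jansen and Pilipczuk [10], Agrawal et al. [1] showed that in chordal graphs the minimum multicut is within a constant factor of the maximum *fractional* multiflow. This does not produce disjoint paths.

**Lossy kernelization.** An α-approximate kernel [13] reduces an instance in polynomial time to one whose size is bounded in terms of a parameter k. It must then lift any c-approximate solution of the small instance to an (α·c)-approximate solution of the original one. A *PSAKS* provides a (1+ε)-approximate kernel of polynomial size for every fixed ε > 0.

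Among the open problems of the paper that introduced these notions, Lokshtanov et al. [13] ask whether Maximum Disjoint Paths has a constant-factor approximate kernel, or even a PSAKS. They ask this in particular for chordal graphs and for interval graphs.

**Our results.** We show that on chordal graphs a constant factor can be achieved in polynomial time, together with a certificate.

**Theorem 1 (Routing in chordal graphs).** *There is a deterministic polynomial-time algorithm that, given a chordal graph G and demands 𝒟, outputs a routing 𝒫 and a multicut W with |W| ≤ 12·|𝒫|. In particular, it is a 12-approximation for Maximum Disjoint Paths, and τ(G,𝒟) ≤ 12·ν(G,𝒟).*

The value of the multicommodity flow relaxation lies between ν and τ, so its integrality gap on chordal graphs is at most 12. Theorem 1 also answers the constant-factor question from [13] for both classes.

**Corollary 2 (Lossy kernel).** *Maximum Disjoint Paths has a 12-approximate kernel of constant size on chordal graphs and on interval graphs.*

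The algorithm can handle vertex capacities, as well as a few additional cliques. In the *capacitated* problem, 𝒟 may be a multiset, each demand is routed at most once, and a vertex v may lie on up to c(v) paths, where c(v) is a positive integer.

**Theorem 3 (Extensions).**
1. *The capacitated problem has a polynomial-time 12-approximation on chordal graphs.*
2. *Given a graph G and θ cliques whose removal makes G chordal, one can compute in polynomial time a routing 𝒫 and a multicut of size at most (12+3θ)·|𝒫|. This gives a 15-approximation on circular-arc graphs.*

A known hardness result for trees [8] rules out ratios arbitrarily close to 1. Together with Theorem 1, it determines the approximability of the problem up to the value of the constant.

**Theorem 4 (Hardness).** *Maximum Disjoint Paths is APX-hard on chordal graphs.*

The existence of a PSAKS, which is the stronger form of the question in [13], remains open.

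**Organization of the paper.** Section 2 introduces the notation and Section 3 explains the ideas informally. Section 4 proves the lemma for arbitrary graphs, and Section 5 uses it to prove Theorem 1 and Corollary 2. Theorems 3 and 4 are proved in Section 6. The routine proofs of statements marked with (★) are in the appendix.

## 2 Preliminaries

Graphs are finite, simple and undirected, and a path may consist of one vertex. For a vertex set Q, we denote by N(Q) the set of vertices outside Q that have a neighbor in Q, and we put N[Q] = Q ∪ N(Q). When we pass to an induced subgraph, we keep the demands that have both ends in it.

**Linked sets.** Fix a graph H and a set U ⊆ V(H).

**Definition 5.** A multiset X of vertices is *linked* (to U) if there are |X| pairwise vertex-disjoint paths, one starting at each element of X, that all end in U. For L ⊆ V(H), the *interior* and the *boundary* of L are

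int(L) = { v ∈ L∖U : all neighbors of v lie in L },  ∂L = L ∖ int(L).

A linked multiset has no repeated element, and its subsets are linked too. One maximum flow computation tests whether X is linked. Directly from the definition,

int(L ∩ L′) = int(L) ∩ int(L′)  and  int(L ∪ L′) ⊇ int(L) ∪ int(L′).  (1)

We use Menger's theorem in the following form, where |X ∩ L| counts multiplicities.

**Lemma 6 (★).** *A multiset X is linked if and only if |X ∩ L| ≤ |∂L| for every L ⊆ V(H).*

**Cones.** A graph is *chordal* if it has no induced cycle of length at least four. Equivalently, it has a *perfect elimination ordering*: a linear order < of its vertices such that, for every v, the set N⁺(v) of neighbors later than v is a clique. Such an ordering can be computed in linear time [16]. Induced subgraphs of chordal graphs are chordal, and so are interval graphs.

**Definition 7.** Let G be a chordal graph with a fixed perfect elimination ordering. The *cone* C(v) of a vertex v is the vertex set of the component containing v in G[{u : u ≤ v}].

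**Lemma 8 (★).**
1. *For every v we have N(C(v)) = N⁺(v).*
2. *If u < v, then either C(u) ⊆ C(v)∖{v}, or C(u) and C(v) are disjoint and have no edge between them.*

## 3 Technical overview

We want to repeat the following step. We route p ≥ 1 demands inside some part of the graph, and we find O(p) vertices that meet every 𝒟-path touching this part. Then we delete the part and continue. In a tree, one takes p = 1 and a lowest demand. In a chordal graph, a single path may pass through vertices that many other demands need. So we route many demands at once, in a part whose neighborhood has size O(p).

**Routing through a clique.** If both ends of several demands are linked to a clique U, then all these demands can be routed, whichever vertices of U the paths reach. Sending both ends to a common router is a standard device, see e.g. [4].

Take a maximal family of demands that can be linked in this way, and let a be its size. A further demand can fail for two reasons. Either one of its ends is already blocked by a saturated cut, or each end can be added separately but the two compete for one unit of capacity. The second situation is the typical one in a tree. We show that the demands of the second kind fall into classes, and that the classes own pairwise disjoint connected vertex sets. If there are b classes, we can therefore route b demands without going to U at all. Moreover, 2a+b vertices cut every demand off from U.

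**Descending through the cones.** We apply this argument to a family of disjoint cones. Each cone C(v) has its own clique {v} ∪ N⁺(v). Different cones may share neighbors, so we treat them together in one flow problem. The demands that survive the resulting cut Y₀ lie in smaller cones whose neighborhoods are contained in Y₀. Repeating this gives cuts Y₀, Y₁, …, and at level i we can route at least |Yᵢ|/3 demands.

Routings from different levels may intersect, and we keep only one of them. We choose the last level j at which the cut has not shrunk by more than a half. Then Y_{j−1}, which separates this level from the rest of the graph, has size at most 2|Y_j|. The cuts from level j onwards decrease geometrically, so their total size is also at most 2|Y_j|. This gives the ratio 4·3 = 12. Stopping rules of this kind go back to ball growing [2], and Sharma and Włodarczyk [17] use one for a nested sequence of solutions in a lossy kernelization protocol.

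## 4 Linking or separating the demands

The lemma in this section does not assume chordality. In the language of matroids, the linked sets form a gammoid [15]. We select a maximal independent family of pairs and study the parallel classes that remain after contracting it. The proof does not rely on this language.

**Lemma 9 (Link or separate).** *Given a graph H, a set U ⊆ V(H) and demands 𝒟, one can compute in polynomial time a subset 𝒜 ⊆ 𝒟, a routing ℬ in H, and a set Y ⊆ V(H) such that:*
1. *the multiset of all 2|𝒜| ends of the demands in 𝒜 is linked to U,*
2. *|Y| ≤ 2|𝒜| + |ℬ|, and*
3. *every component of H − Y that contains both ends of a demand is disjoint from U.*

*Proof.* Greedily choose an inclusion-wise maximal 𝒜 ⊆ 𝒟 whose multiset of ends X is linked. For L ⊆ V(H) define the *slack*

g(L) = |∂L| − |X ∩ L| = |L| − |int(L)| − |X ∩ L|.

By Lemma 6, g is a nonnegative integer function. From (1) we obtain

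g(L ∩ L′) + g(L ∪ L′) ≤ g(L) + g(L′),  (2)

with equality whenever int(L ∪ L′) = int(L) ∪ int(L′).

Let the *core* L₀ be the union of all sets of slack 0. By (2) and nonnegativity, g(L₀) = 0. Every set not contained in L₀ has slack at least 1. Since |∂X| ≤ |X|, we have g(X) = 0, and so X ⊆ L₀. By Lemma 6, a vertex v belongs to L₀ exactly when the multiset X + v is not linked. Hence L₀ can be computed in polynomial time.

**Claim 10.** *The set V(H)∖L₀ has a partition into sets, called petals, such that g(L₀ ∪ P) = 1 for every petal P. Two distinct vertices u, v ∉ L₀ lie in the same petal if and only if X + u + v is not linked.*

*Proof.* For v ∉ L₀, call a set L *v-good* if v ∈ L and g(L) ≤ 1. Every v-good set has slack exactly 1. Adding one vertex to a set raises its slack by at most 1, so L₀ ∪ {v} is v-good. The intersection of two v-good sets contains v and thus has slack at least 1. By (2), their union is v-good. Hence there is a unique maximal v-good set L_v, and it contains L₀ ∪ {v}.

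Suppose that u ∈ L_v∖L₀. Then L_v is u-good, so L_v ⊆ L_u. In particular L_u is v-good, and therefore L_u = L_v. It follows that the distinct sets of the form L_v∖L₀ partition V(H)∖L₀. These are the petals.

By Lemma 6, X + u + v is not linked if and only if some L satisfies g(L) < |L ∩ {u,v}|. Such a set L meets {u,v}, so g(L) ≥ 1. The condition therefore says that some set of slack 1 contains both u and v, that is, u ∈ L_v. ◁

In particular, the petals can be computed in polynomial time. A petal need not induce a connected graph, so we enlarge it by some vertices of the core. For a petal P define

P⁺ = P ∪ ( int(L₀ ∪ P) ∖ int(L₀) ).

**Claim 11.** *The sets P⁺ are pairwise disjoint, and each of them induces a connected subgraph of H.*

*Proof.* Consider v ∈ P⁺ ∩ L₀. Since v ∈ int(L₀ ∪ P), we have v ∉ U, and all neighbors of v outside L₀ lie in P. Since v ∉ int(L₀), there is at least one such neighbor. So v determines P. As the petals are disjoint, so are the sets P⁺.

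Suppose that P⁺ is partitioned into nonempty sets Z and Z′ with no edge between them. Every vertex of P⁺ ∩ L₀ has a neighbor in P, so both Z and Z′ meet P. Put L = L₀ ∪ Z and L′ = L₀ ∪ Z′. Then L ∩ L′ = L₀ and L ∪ L′ = L₀ ∪ P. Neither L nor L′ is contained in L₀, so both have slack at least 1.

We check that int(L ∪ L′) = int(L) ∪ int(L′). Let v ∈ int(L ∪ L′). If v ∈ int(L₀), then v ∈ int(L). Otherwise v ∈ P⁺, say v ∈ Z. The neighbors of v outside L₀ lie in P and not in Z′, so they lie in Z. Hence v ∈ int(L).

Thus (2) holds with equality, and

2 ≤ g(L) + g(L′) = g(L₀) + g(L₀ ∪ P) = 1.

This is a contradiction. ◁

Let P₁, …, P_b be the petals that contain both ends of some demand. For each i, choose one such demand and connect it inside H[Pᵢ⁺]. By Claim 11 this gives a routing ℬ of size b. Define

L* = L₀ ∪ P₁ ∪ … ∪ P_b  and  Y = ∂L*.

By (2) and nonnegativity, g(L*) ≤ g(L₀) + Σᵢ g(L₀ ∪ Pᵢ) = b. Therefore |Y| = |X ∩ L*| + g(L*) ≤ 2|𝒜| + b, which is property 2.

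It remains to prove property 3. We first note that every demand {s,t} has an end in L*. For demands in 𝒜 this follows from X ⊆ L₀. For any other demand, X + s + t is not linked, by the maximality of 𝒜. So either s or t belongs to L₀, or by Claim 10 both lie in one petal, which is then one of P₁, …, P_b.

A component of H − Y that meets L* is contained in int(L*), because the vertices of int(L*) have no neighbors outside L*. The set int(L*) is disjoint from U, and property 3 follows. ∎

## 5 The 12-approximation algorithm

Throughout this section G is chordal, and we fix a perfect elimination ordering of G.

**Definition 12 (Layer).** A *layer* is a set R ⊆ V(G) whose cones are pairwise disjoint. We write Q(R) for the union of these cones. The layer is *active* if G[Q(R)] contains a 𝒟-path.

By Lemma 8, there are no edges between different cones of a layer R, and

N(Q(R)) = ⋃_{v∈R} N⁺(v).  (3)

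In particular, each 𝒟-path in G[Q(R)] lies in a single cone. The next lemma describes one step of the descent.

**Lemma 13 (One step down).** *Given an active layer R, one can compute in polynomial time a routing 𝒫 in G[N[Q(R)]], a set Y ⊆ V(G), and a layer R′ such that:*
1. *1 ≤ |Y| ≤ 3|𝒫|,*
2. *Q(R′) ⊆ Q(R)∖R and N(Q(R′)) ⊆ Y, and*
3. *every 𝒟-path contained in Q(R) meets Y or is contained in Q(R′).*

*Proof.* Let Q = Q(R), H = G[N[Q]] and U = R ∪ N(Q). Let 𝒟_R be the set of demands whose two ends lie in a common cone of R. Apply Lemma 9 to (H, U, 𝒟_R) to obtain 𝒜, ℬ and Y.

We first turn 𝒜 into a routing. Take 2|𝒜| disjoint paths from the ends of these demands to U, and stop each path at its first vertex in U. Consider a demand in 𝒜 with both ends in C(v), where v ∈ R. We have U ∩ C(v) = {v} and N(C(v)) = N⁺(v) ⊆ U. So both of its paths stop in the clique {v} ∪ N⁺(v), and one edge joins them into a 𝒟-path. Doing this for each demand in 𝒜 gives a routing of size |𝒜| in H.

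Let 𝒫 be the larger of this routing and ℬ. Then |Y| ≤ 2|𝒜| + |ℬ| ≤ 3|𝒫|. Since R is active, some cone C(v) contains both ends of a demand. This cone is connected and contains v ∈ U, so Y ≠ ∅ by Lemma 9(3). This proves property 1.

Now let K be the vertex set of a component of H − Y that contains both ends of a demand from 𝒟_R. By Lemma 9(3), K ⊆ V(H)∖U = Q∖R. All neighbors of K in G therefore belong to H, and so N_G(K) ⊆ Y. Let u_K be the last vertex of K in the ordering. Since K is connected and contains no vertex later than u_K, we have

K ⊆ C(u_K)  and  N⁺(u_K) ⊆ N_G(K) ⊆ Y.  (4)

Moreover, u_K ∈ C(v)∖{v} for some v ∈ R. By Lemma 8(2), C(u_K) ⊆ C(v)∖{v} ⊆ Q∖R.

Let R′ consist of those vertices u_K whose cones are inclusion-wise maximal among all the cones C(u_K). By Lemma 8(2), R′ is a layer. We have Q(R′) ⊆ Q∖R, and (3) and (4) give N(Q(R′)) ⊆ Y. This is property 2.

Finally, a 𝒟-path contained in Q lies in one cone, so its demand belongs to 𝒟_R. If the path avoids Y, then it lies in one of the sets K above, and hence in Q(R′). This is property 3. ∎

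We now iterate Lemma 13 and select one level.

**Lemma 14 (A part that pays for its boundary).** *If G contains a 𝒟-path, then one can compute in polynomial time a nonempty routing 𝒫 and sets Q, W ⊆ V(G) such that:*
1. *all paths of 𝒫 lie in Q ∪ W,*
2. *every 𝒟-path that meets Q also meets W, and*
3. *|W| ≤ 12|𝒫|.*

*Proof.* Let R₀ consist of the last vertex of each component of G. The cones of R₀ are the components of G, so R₀ is an active layer with Q(R₀) = V(G).

As long as Rᵢ is active, apply Lemma 13 to it and denote the output by 𝒫ᵢ, Yᵢ and R_{i+1}. Write Qᵢ = Q(Rᵢ). These sets strictly decrease, so the process stops after at most |V(G)| steps. Let q be the last index for which R_q is active, so Q_{q+1} contains no 𝒟-path. Put Y_{−1} = ∅. Then N(Qᵢ) ⊆ Y_{i−1} for all 0 ≤ i ≤ q.

Let j be the largest index in {0, …, q} with |Y_{j−1}| ≤ 2|Y_j|. It exists because the index 0 qualifies. We output

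𝒫 = 𝒫_j,  Q = Q_j,  W = Y_{j−1} ∪ Y_j ∪ … ∪ Y_q.

The routing 𝒫 is nonempty by Lemma 13(1). It lies in N[Q_j] ⊆ Q_j ∪ Y_{j−1}, which gives property 1.

Suppose that a 𝒟-path meets Q_j and avoids W. It avoids N(Q_j) ⊆ Y_{j−1}, so it is contained in Q_j. Applying Lemma 13(3) for i = j, …, q, we find that it is contained in Q_{q+1}. This is impossible, and property 2 follows.

By the choice of j, we have |Yᵢ| < |Y_{i−1}|/2 whenever j < i ≤ q. Hence

|W| ≤ |Y_{j−1}| + Σ_{i=j}^{q} |Yᵢ| ≤ 2|Y_j| + 2|Y_j| ≤ 12|𝒫_j|. ∎

*Proof of Theorem 1.* While the current graph contains a 𝒟-path, compute a perfect elimination ordering and apply Lemma 14. Record 𝒫 and W, and delete Q ∪ W. The graph remains chordal and loses at least one vertex in each round, so the running time is polynomial. Let 𝒫* and W* be the unions of the recorded routings and sets.

The paths recorded in a round are deleted in that round, so 𝒫* is a routing. Summing Lemma 14(3) over the rounds gives |W*| ≤ 12|𝒫*|.

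Consider any 𝒟-path of the input graph. The final graph contains no 𝒟-path, so there is a first round in which this path meets Q ∪ W. At the start of that round it is a 𝒟-path of the current graph, and by Lemma 14(2) it meets W. Thus W* is a multicut, and

ν(G,𝒟) ≤ τ(G,𝒟) ≤ |W*| ≤ 12|𝒫*| ≤ 12·ν(G,𝒟). ∎

*Proof of Corollary 2.* The reduction outputs a fixed instance, namely one edge whose ends form a demand. This is an interval graph. The lifting algorithm ignores the solution it receives and runs the algorithm of Theorem 1 on the original instance. Its output is 12-approximate. This remains true under the convention of [13] that solution values are capped in terms of the parameter. ∎

## 6 Extensions and hardness

The first part of Theorem 3 and the hardness result use the same reduction.

**Lemma 15 (★).** *A capacitated instance on a chordal graph can be transformed in polynomial time into an instance of Maximum Disjoint Paths on a chordal graph. Feasible solutions translate in both directions, in polynomial time and without changing their size.*

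*Proof of Theorem 3.* Part 1 follows from Lemma 15 and Theorem 1.

For part 2, let K₁, …, K_θ be the given cliques. For each i, apply Lemma 9 with H = G and U = Kᵢ, obtaining 𝒜ᵢ, ℬᵢ and Yᵢ. As Kᵢ is a clique, the demands of 𝒜ᵢ can be routed simultaneously. So we have a routing 𝒫ᵢ with |Yᵢ| ≤ 3|𝒫ᵢ|. By Lemma 9(3), every 𝒟-path that meets Kᵢ also meets Yᵢ.

Next, apply Theorem 1 to G − (K₁ ∪ … ∪ K_θ), obtaining a routing 𝒫₀ and a multicut W of that graph. Then W ∪ Y₁ ∪ … ∪ Y_θ is a multicut of G. Its size is at most (12+3θ)·maxᵢ|𝒫ᵢ|, and we output the largest of the routings 𝒫₀, …, 𝒫_θ.

In a circular-arc graph, the arcs containing a fixed point of the circle form a clique, and the remaining arcs form an interval graph. So we may take θ = 1. ∎

In the *maximum integral multicommodity flow* problem on a tree, we are given edge capacities and pairs of distinct nodes. We seek a largest multiset of paths, each joining one of the pairs, that respects the capacities.

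**Proposition 16 ([8]).** *Maximum integral multicommodity flow is APX-hard on trees with edge capacities 1 and 2.*

*Proof of Theorem 4.* Take an instance from Proposition 16. No pair can carry more than two paths, so we list each pair twice as a demand. Subdivide every edge, and give the new vertex the capacity of that edge. Give every original node a capacity equal to the number of demands.

This is a capacitated instance on a tree, which is a chordal graph. Its solutions correspond to the integral flows and have the same values. Lemma 15 completes the reduction. ∎

## 7 Conclusion

We have shown that Maximum Disjoint Paths is APX-complete on chordal graphs and that multicuts certify the optimum up to a factor of 12. This settles the existence of constant-factor approximate kernels for chordal and interval graphs. The main remaining question from [13] for these classes is whether there is a PSAKS. By Theorem 4, such a scheme for chordal graphs would have to use the parameter, unless P = NP.

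A triangle in which all three pairs are demands has ν = 1 and τ = 2. So the best constant in the min–max inequality lies between 2 and 12, and it would be interesting to determine it. Our charging argument counts demands, and we do not know whether it can be adapted to demands with profits.

## A Missing proofs

*Proof of Lemma 6.* Every path from L to U meets ∂L, namely in the last vertex of its longest initial segment contained in L. So a linked multiset satisfies all the inequalities.

Conversely, suppose that X is not linked. If a vertex v is repeated in X, then L = {v} violates the inequality. Otherwise, Menger's theorem gives a set Z with |Z| < |X| that meets all paths from X to U. Let L consist of Z and the vertices reachable from X∖Z in H − Z. Then X ⊆ L. The vertices of L∖Z are not in U and have all their neighbors in L, so ∂L ⊆ Z. Hence |∂L| < |X ∩ L|. ∎

*Proof of Lemma 8.* For part 1, the inclusion N⁺(v) ⊆ N(C(v)) is clear. Let w ∈ N(C(v)). Then w > v, as otherwise w would belong to C(v). Take a shortest path from v to w whose internal vertices lie in C(v). All its internal vertices are earlier than both v and w. If there is an internal vertex, consider the earliest one. Its two neighbors on the path are later than it, so they are adjacent, and the path can be shortened. Hence the path is a single edge and w ∈ N⁺(v).

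For part 2, suppose that C(u) and C(v) intersect or are joined by an edge. Their union is then connected and has no vertex later than v, so it is contained in C(v). Also v ∉ C(u), because v > u. ∎

*Proof of Lemma 15.* We may assume that 𝒟 is nonempty. Replace each vertex v by a clique of min(c(v), |𝒟|) copies, and make the copies of adjacent vertices completely adjacent. For each demand d = {s,t}, add a vertex s_d adjacent to all copies of s and a vertex t_d adjacent to all copies of t. The new demands are the pairs {s_d, t_d}. Adding adjacent twins and adding vertices whose neighborhood is a clique both preserve chordality.

Given a capacitated solution, assign distinct copies of each vertex v to the paths through v. Extend the path of each routed demand d by s_d and t_d. This is a routing of the same size.

Conversely, consider a routing in the new graph and its path from s_d to t_d. Each added terminal is adjacent to copies of only one original vertex. So the original vertices that have a copy on this path induce a connected subgraph containing s and t, and we choose an s–t path inside it. A vertex v is used by at most as many of the chosen paths as it has copies, so all capacities are respected. ∎
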